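\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of a priori estimates]{An elementary proof of a priori estimates\\
for nonlocal superlinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Quittner's a priori estimates for sign-changing solutions
of the Schr\"odinger--Poisson--Slater, Choquard and fractional heat equations.
Testing the equation with the increment $u(t)-u(s)$ shows that the set of times
at which the solution is large has very small measure.
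This replaces the usual bootstrap based on maximal $L_p$-regularity and interpolation spaces.
For the Choquard equation the argument covers the whole subcritical range,
which was conjectured by Quittner.

\vskip 0.2cm
{\bf AMS Classification:} 35K58; 35B45; 35B44; 35R11.
\vskip 0.1cm
{\bf Keywords:} A priori estimates, energy blow-up, Choquard equation,
Schr\"odinger--Poisson--Slater problem, fractional Laplacian
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a smooth bounded domain. We study real-valued solutions of
\begin{equation}\label{P}
\begin{aligned}
u_t+\cA u&=\cF(u)&\quad&\hbox{in }\Omega\times(0,T),\\
u&=0&&\hbox{in }(\R^n\setminus\Omega)\times(0,T),\\
u(\cdot,0)&=u_0,
\end{aligned}
\end{equation}
where $\cF$ is superlinear and either $\cA$ or $\cF$ may be nonlocal.
The data $u_0$ lie in a Lebesgue space $X$ and need not have a sign.
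Write $u(t)=u(\cdot,t)$ and let $T_{max}=T_{max}(u_0)$ be the maximal existence time.
Our subject is the estimate
\begin{equation}\label{AE}
\|u_0\|_X\le c_0,\quad 0\le t<T_{max}-\delta
\qquad\Longrightarrow\qquad \|u(t)\|_X\le C(c_0,\delta),
\end{equation}
where $c_0,\delta>0$ and $\infty-\delta=\infty$.
Quittner \cite{Q24} proved three theorems of this kind for nonlocal problems, by several different arguments.
We obtain all three from a single elementary one.
Subsection~\ref{ss-early} recalls the earlier methods, and Subsection~\ref{ss-main} states the results.

\subsection{Earlier results}\label{ss-early}

The model equation is $u_t-\Delta u=|u|^{p-1}u$, with $1<p<p_S:=(n+2)/(n-2)_+$.
For its global solutions, \eqref{AE} goes back to Cazenave and Lions \cite{CL84},
who needed $(3n-4)p<3n+8$.
Giga \cite{G86} reached $p<p_S$ for nonnegative solutions by rescaling.
Sign-changing solutions were settled for all $p<p_S$ by Quittner \cite{Q99}.
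His proof raises the integrability in time of $\|u(t)\|_{p+1}$ step by step,
and each step uses an interpolation theorem and maximal $L_p$-regularity.
The method was extended to nonglobal solutions in \cite{Q03}, applied to steady states in \cite{Q04},
and adapted to blow-up rates in \cite{GMS04}; see also \cite[Section~22]{QS19}.

Ianni \cite{I12} carried the methods of \cite{CL84,Q99} over to nonlinearities containing a Coulomb potential,
assuming that the energy is bounded.
The work closest to ours is \cite{Q24}.
There the Schr\"odinger--Poisson--Slater problem is treated by the Pohozaev identity,
interpolation and the results of \cite{I12}.
The fractional problem is treated by the bootstrap of \cite{Q99},
which requires maximal $L_p$-regularity for the fractional Dirichlet Laplacian and a description of its domain.
For the Choquard problem the bootstrap stops at an exponent $p^*<p_S$.

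\subsection{Nonlocal problems}\label{ss-main}

For $n\ge3$ set
$$\phi[f](x):=\int_\Omega\frac{f(y)}{|x-y|^{n-2}}\,dy,\qquad
H_k(v):=\int_\Omega\phi[|v|^k]\,|v|^k\,dx .$$
We consider \eqref{P} in three cases.
\begin{itemize}
\item[(S)] $\cA=-\Delta+1$ and $\cF(u)=|u|^{p-1}u-\lambda\phi[u^2]u$, where $n=3$, $\lambda>0$ and $2<p<5$.
If $p\le3$, then $\Omega$ is starshaped.
\item[(C)] $\cA=-\Delta$ and $\cF(u)=\phi[|u|^p]\,|u|^{p-2}u$, where $3\le n\le5$ and $2\le p<p_S$.
\item[(F)] $\cA=(-\Delta)^\alpha$ and $\cF(u)=|u|^{p-1}u$, where $0<\alpha\le1$, $p>1$ and $(n-2\alpha)p<n+2\alpha$.
\end{itemize}
Put $\alpha:=1$ in cases (S) and (C), and $d:=n/(2\alpha)$ in all cases.
We call an exponent $r$ {\it admissible} if
$$\max\bigl(1,d(p-1)\bigr)<r\le\infty .$$
The upper bound on $p$ says precisely that $p+1$ is admissible.
Throughout the paper, $X=L_q(\Omega)$ with $q$ admissible.

Let $a(v):=\|\cA^{1/2}v\|_2^2$ be the quadratic form of $\cA$ on
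$V:=\{v\in H^\alpha(\R^n):v=0\hbox{ a.e.\ outside }\Omega\}$. The energy is
$$E(v):=\frac12a(v)-\frac1\ell G(v)+\frac14I(v),$$
where
$$\begin{array}{llll}
\ell=p+1,\quad & G(v)=\|v\|_{p+1}^{p+1},\quad & I(v)=\lambda H_2(v)\quad&\hbox{in case (S)},\\[2pt]
\ell=2p, & G(v)=H_p(v), & I(v)=0&\hbox{in case (C)},\\[2pt]
\ell=p+1, & G(v)=\|v\|_{p+1}^{p+1}, & I(v)=0&\hbox{in case (F)}.
\end{array}$$

\begin{theorem}\label{thmS}
Consider case {\rm(S)} and let $\|u_0\|_X\le c_0$.

{\rm(i)} If $E(u(t))\ge0$ for all $t\in(0,T_{max})$, then $T_{max}=\infty$ and
$\|u(t)\|_X\le C(c_0)$ for all $t\ge0$.

{\rm(ii)} Otherwise $E(u(t))\to-\infty$ and $\|u(t)\|_X\to\infty$ as $t\to T_{max}$.
If moreover $p\ge3$, then $T_{max}<\infty$ and \eqref{AE} holds.
\end{theorem}

\begin{theorem}\label{thmCF}
In cases {\rm(C)} and {\rm(F)}, estimate \eqref{AE} holds.
If $E(u(t))\ge-c_1$ on $(0,T_{max})$, then it also holds with $\delta=0$ and $C=C(c_0,c_1)$.
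Furthermore:

{\rm(i)} $T_{max}<\infty$ implies $E(u(t))\to-\infty$ as $t\to T_{max}$.

{\rm(ii)} The map $T_{max}:X\to(0,\infty]$ is continuous.

{\rm(iii)} The set ${\mathcal G}$ of initial data of global solutions is closed in $X$.
For $u_0\in\partial{\mathcal G}$, the $\omega$-limit set $\omega(u_0)$ is nonempty,
and each of its elements is a nonzero steady state.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{Q24} and go beyond them in two respects.
In case (S) with $p<3$, the condition $q>\frac92\frac{p-1}p$ is relaxed to $q>\frac32(p-1)$.
In case (C), the condition $p<p^*$ is relaxed to the conjectured one, $p<p_S$.
For $n=3,4,5$ one has $p^*\approx4.59,\ 2.91,\ 2.30$ and $p_S=5,\ 3,\ 7/3$.

\begin{remark}\rm {\bf The method and its sources.}
Suppose that the energy is bounded, so that $\int\|u_t\|_2^2\,dt\le C$, and let $N:=a+G+I$.
As in \cite{CL84}, $N(u)$ is controlled by $\int_\Omega u_tu\,dx$.
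We observe that one may subtract from $u$ any function $v$ with $N(v)$ much smaller than $N(u)$.
We take $v=u(s)$, where $s$ is the last time at which $N\le K$.
If $m(K)$ is the measure of the set of times at which $N>K$,
then $\|u(t)-u(s)\|_2^2\le Cm(K)$, and this leads to
$$m(CK)\le CK^{-2}m(K).$$
Hence $m$ decays faster than any power of $K$.
The local existence time is at least a fixed negative power of $K$,
so the solution has no time to become large.

The displayed inequality has the form of a good-$\lambda$ inequality \cite{BG70},
and its gain of two powers is the counterpart of the gain in one step of the bootstrap in \cite{Q99}.
To our knowledge, this way of obtaining the gain is new. The other ingredients are known.
The local theory uses weighted norms in the manner of \cite{W80,BC96}.
The combination of the Pohozaev identity and the energy in Lemma~\ref{lem-ineq} is taken from \cite{Q24};
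see \cite{R06} for its elliptic predecessor.
Assertions (i)--(iii) of Theorem~\ref{thmCF} are deduced along the lines of \cite{Q03,Q04}.
We give proofs of all of these.
\end{remark}

\section{Proofs}

We write $\|\cdot\|_r$ for the norm of $L_r=L_r(\Omega)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L_2$.
The positive constants $c,C$ may change from line to line.
They may depend on $\cA,\cF,\Omega$ and the Lebesgue exponents; any further dependence is indicated.

\subsection{Auxiliary results}

We use the following standard linear facts.
The operator $\cA$ is self-adjoint in $L_2$, the embedding $V\subset L_2$ is compact, and $\|v\|_2^2\le Ca(v)$.
The kernel of $e^{-t\cA}$ is nonnegative and lies below the heat kernel of $(-\Delta)^\alpha$ in $\R^n$
(see \cite{CKS10} for $\alpha<1$). Therefore
\begin{equation}\label{sg}
\|e^{-t\cA}f\|_r\le\|f\|_r,\qquad \|e^{-t\cA}f\|_\infty\le Ct^{-d/r}\|f\|_r\qquad(1\le r\le\infty).
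\end{equation}
Finally, let $w$ be the mild solution of $w_t+\cA w=f$ with $w(t_1)\in V$ and $f\in L_2((t_1,t_2),L_2)$.
Then $w_t,\cA w\in L_2((t_1,t_2),L_2)$, and $a(w)$ is absolutely continuous with derivative $2\langle\cA w,w_t\rangle$.
This follows by eigenfunction expansion; see also \cite[Lemme~3.3 and Th\'eor\`eme~3.6]{B73}.

For admissible $r$ and $\tau>0$ put
$$\tn u:=\sup_{0<t\le\tau}\bigl(\|u(t)\|_r+t^{d/r}\|u(t)\|_\infty\bigr).$$
A solution of \eqref{P} with $u_0\in L_r$ is a function $u\in C((0,T),L_2)$
for which $\tn u$ is finite whenever $\tau<T$, and
\begin{equation}\label{duh}
u(t)=e^{-t\cA}u_0+\int_0^te^{-(t-s)\cA}\cF(u(s))\,ds .
\end{equation}

\begin{lemma}\label{lem-loc}
Let $r$ be admissible. Each $u_0\in L_r$ generates a unique maximal solution.
There are $c\in(0,1]$ and $C,\gamma>0$ with the following property.
If $M\ge1$ and $\|u_0\|_r,\|v_0\|_r\le M$, then the corresponding solutions exist beyond
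$\tau=\tau_r(M):=cM^{-\gamma}$ and satisfy
\begin{equation}\label{loc}
\tn u\le CM,\qquad \tn{u-v}\le C\|u_0-v_0\|_r .
\end{equation}
In particular, $\|u(t)\|_r\to\infty$ as $t\to T_{max}$ if $T_{max}<\infty$.
\end{lemma}

\begin{proof}
We claim that there are $\theta\in[0,1)$ and $\kappa>0$ such that
\begin{equation}\label{lip}
\tn{t^\theta(\cF(u)-\cF(v))}\le CM^\kappa\tn{u-v}
\quad\hbox{if }\ \tn u,\tn v\le M,\ \ \tau\le1\le M .
\end{equation}
For the power term this follows from the pointwise bound
$$\bigl||u|^{p-1}u-|v|^{p-1}v\bigr|\le CM^{p-1}t^{-d(p-1)/r}|u-v|.$$
The nonlocal term has the form $\cF_k(u)=\phi[|u|^k]|u|^{k-2}u$, where $k\in\{2,p\}$, $d=n/2$ and $r>d(k-1)$.
Take $\sigma=r$ if $r>dk$, and $\sigma$ slightly larger than $dk$ otherwise. In both cases
$$\theta_k:=kd\Bigl(\frac1r-\frac1\sigma\Bigr)+\frac{(k-2)d}r<1;$$
in the second case note that $\theta_k\to2d(k-1)/r-1$ as $\sigma\to dk$.
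Since $\sigma/k>n/2$, H\"older's inequality gives $\|\phi[f]\|_\infty\le C\|f\|_{\sigma/k}$.
It also gives $\|w(t)\|_\sigma\le t^{-d(1/r-1/\sigma)}\tn w$. Hence, pointwise,
$$\begin{aligned}
|\cF_k(u)-\cF_k(v)|
&\le\phi[|u|^k]\,\bigl||u|^{k-2}u-|v|^{k-2}v\bigr|+\bigl|\phi[|u|^k-|v|^k]\bigr|\,|v|^{k-1}\\
&\le CM^{2k-3}t^{-\theta_k}\bigl(M|u-v|+\tn{u-v}\,|v|\bigr),
\end{aligned}$$
and \eqref{lip} follows.

If $\tn{t^\theta f}\le1$, then by \eqref{sg} the function $w(t)=\int_0^te^{-(t-s)\cA}f(s)\,ds$
satisfies $\|w(t)\|_r\le Ct^{1-\theta}$ and
$$\|w(t)\|_\infty\le C\int_0^{t/2}(t-s)^{-d/r}s^{-\theta}\,ds+\int_{t/2}^ts^{-\theta-d/r}\,ds\le Ct^{1-\theta-d/r}.$$
Thus $\tn w\le C\tau^{1-\theta}$. Also $\tn{e^{-t\cA}u_0}\le C_1\|u_0\|_r$.
So if $M^\kappa\tau^{1-\theta}$ is small, the right-hand side of \eqref{duh} maps the ball
$\{\tn u\le2C_1M\}$ into itself with Lipschitz constant $1/2$.
This gives existence, local uniqueness and \eqref{loc}, with $\gamma=\kappa/(1-\theta)$.
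The remaining assertions follow by continuation.
\end{proof}

Since $u(t)\in L_\infty$ for $t>0$, we may restart the solution at any positive time
and apply Lemma~\ref{lem-loc} with any admissible exponent.
Our solutions are also the same as those in \cite{Q24}.
Indeed, if a mild solution $\tilde u$ is locally bounded for $t>0$ and tends to $u_0$ in an admissible $L_r$ as $t\to0$,
then \eqref{loc} with $v_0=\tilde u(\eps)$ and $\eps\to0$ gives $\tilde u=u$.

Set
$$N(v):=a(v)+G(v)+I(v),\qquad\hbox{so that }\ |E(v)|\le N(v).$$
Use \eqref{duh} on $[t/2,t]$ together with $\|\cA^{1/2}e^{-t\cA}f\|_2\le t^{-1/2}\|f\|_2$ and \eqref{loc}.
This shows that $u(t)\in V$ for $t>0$ and
\begin{equation}\label{smooth}
N(u(t))+\|u(t)\|_\infty\le C(M,t)\qquad\hbox{if }\ \|u_0\|_X\le M,\ \ 0<t\le\tau_q(M).
\end{equation}
By the last linear fact above, $u\in H^1_{loc}((0,T_{max}),L_2)$ and the equation holds in $L_2$ for a.e.\ $t$.
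As $u$ is locally bounded and $\phi$ is bounded and symmetric in $L_2$, the chain rule applies to $G(u)$ and $I(u)$.
Thus $N(u(t))$ and $E(u(t))$ are locally absolutely continuous on $(0,T_{max})$, and
\begin{equation}\label{diss}
\frac d{dt}E(u(t))=-\|u_t(t)\|_2^2 .
\end{equation}
Testing the equation with $u$ gives, for every $\mu\in\R$,
\begin{equation}\label{neh}
\langle u_t,u\rangle+\mu E(u)=\Bigl(\frac\mu2-1\Bigr)a(u)+\Bigl(1-\frac\mu\ell\Bigr)G(u)+\Bigl(\frac\mu4-1\Bigr)I(u).
\end{equation}

\begin{lemma}\label{lem-ineq}
There is $\mu>0$ such that, at each time at which the equation holds in $L_2$,
\begin{align}
cN(u)&\le\langle u_t,u\rangle+\mu E(u)+C\|u\|_2^6,\label{A}\\
cN(u)&\le E(u)+C\|u_t\|_2^2,\label{B}\\
|\langle u_t,v\rangle|&\le\eps N(u)+C_\eps N(v)\qquad\hbox{for all }\ v\in V\cap L_\infty,\ \eps>0.\label{Y}
\end{align}
\end{lemma}

\begin{proof}
Fix $\mu\in(2,\ell)$, with $\mu>4$ if $\ell>4$.
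If $I=0$ or $\ell>4$, then the right-hand side of \eqref{neh} is at least $cN(u)$.
This gives \eqref{A}, and also \eqref{B} because $\|u\|_2^2\le CN(u)$.

There remains case (S) with $p\le3$.
Hardy's inequality $\int u^2(y)|x-y|^{-2}\,dy\le4\|\nabla u\|_2^2$ gives $\phi[u^2]\le2\|u\|_2\|\nabla u\|_2$. Hence
$$I(u)\le2\lambda\|u\|_2^3\|\nabla u\|_2\le\eps a(u)+C_\eps\|u\|_2^6,$$
and \eqref{A} again follows from \eqref{neh}.
To prove \eqref{B}, choose the origin so that $x\cdot\nu\ge0$ on $\partial\Omega$, where $\nu$ is the outer normal.
Since $u\in H^2\cap H^1_0\cap L_\infty$, we may test the equation with $x\cdot\nabla u$ and integrate by parts.
Symmetrization in $x,y$ gives $\int_\Omega u^2\,x\cdot\nabla\phi[u^2]\,dx=-\frac12H_2(u)$,
and we obtain the Pohozaev identity
$$\langle u_t,x\cdot\nabla u\rangle=\frac12a(u)+\|u\|_2^2-\frac3{p+1}G(u)+\frac54I(u)
+\frac12\int_{\partial\Omega}|\partial_\nu u|^2\,x\cdot\nu\,dS .$$
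Add twice \eqref{neh} with $\mu$ replaced by $(p+1)/2$:
$$\langle u_t,2u+x\cdot\nabla u\rangle+(p+1)E(u)\ge(p-2)\Bigl(\frac{a(u)}2+\frac{G(u)}{p+1}+\frac{I(u)}4\Bigr).$$
The first term is at most $C\|u_t\|_2\,a(u)^{1/2}$, so \eqref{B} follows.

Finally, $\langle u_t,v\rangle=-\langle\cA u,v\rangle+\langle\cF(u),v\rangle$ has one term for each $W\in\{a,G,I\}$.
This term is bounded by $W(u)^{1-1/\rho}W(v)^{1/\rho}$, where $\rho$ is the degree of homogeneity of $W$.
For $a$ and for the power term, this is the Cauchy--Schwarz or H\"older inequality.
For the nonlocal term, H\"older's inequality with respect to $\phi[|u|^k]\,dx$ gives
$$\langle\phi[|u|^k],|u|^{k-1}|v|\rangle\le H_k(u)^{1-\frac1k}\langle\phi[|u|^k],|v|^k\rangle^{\frac1k}
\le H_k(u)^{1-\frac1{2k}}H_k(v)^{\frac1{2k}}.$$
The last step is the Cauchy--Schwarz inequality for the form $\langle\phi[f],g\rangle$,
which is positive definite \cite[Theorem~9.8]{LL01}.
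Young's inequality now yields \eqref{Y}.
\end{proof}

\subsection{Solutions whose energy is bounded below}

The next proposition is the core of the paper. It applies to all three cases.

\begin{proposition}\label{prop}
Let $\|u_0\|_X\le c_0$, $0<T\le T_{max}$ and $E(u(t))\ge-c_1$ for $0<t<T$.
Then $\|u(t)\|_X\le C(c_0,c_1)$ for $0\le t<T$.
\end{proposition}

\begin{proof}
All constants in this proof may depend on $c_0$ and $c_1$, but not on $u$ or $T$.
Assume $c_0\ge1$ and put $t_0:=\tau_q(c_0)/2$.
Lemma~\ref{lem-loc} gives the assertion for $t\le2t_0$, so let $T>2t_0$.
Write $J:=[t_0,T)$, $N(t):=N(u(t))$ and
$$m(K):=|\{t\in J:N(t)>K\}| .$$
By \eqref{smooth} and \eqref{diss} there is a constant $D$ such that
$$N(t_0)\le D,\qquad E(u(t))\le D\ \hbox{ on }J,\qquad\int_J\|u_t\|_2^2\,dt\le D .$$

{\it Step 1. The last time below level $K$.}
By \eqref{B} we can fix $K_0\ge\max(1,D)$ such that $\|u_t(t)\|_2\ge1$ for a.e.\ $t\in J$ with $N(t)>K_0$.
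Then $m(K_0)\le D$.
Given $K\ge K_0$ and $t\in J$, let $s$ be the largest time in $[t_0,t]$ with $N(s)\le K$.
Since $N>K$ on $(s,t]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{last}
N(s)\le K,\qquad t-s\le m(K),\qquad\|u(t)-u(s)\|_2^2\le Dm(K).
\end{equation}
The choice $K=K_0$ shows that $\|u(t)\|_2\le C$ on $J$.

{\it Step 2. Decay of $m$.}
By \eqref{A} and Step 1, $cN(t)\le C+\langle u_t(t),u(t)\rangle$ for a.e.\ $t\in J$.
Write $u(t)=u(s)+(u(t)-u(s))$ and apply \eqref{Y} with $v=u(s)$ and $\eps=c/2$.
We obtain a constant $B\ge1$ such that, for a.e.\ $t\in J$ and all $s\in J$,
$$N(t)\le B\bigl(1+N(s)+\|u_t(t)\|_2\,\|u(t)-u(s)\|_2\bigr).$$
Let $K\ge K_0$ and take $s$ from \eqref{last}. If $N(t)>3BK$, it follows that
$$K^2\le Dm(K)\,\|u_t(t)\|_2^2 .$$
Integration over these $t$ yields
$$m(3BK)\le D^2K^{-2}m(K)\qquad\hbox{for }\ K\ge K_0 .$$
Starting from $m(K_0)\le D$, we conclude by induction on $j=0,1,2,\dots$ that
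\begin{equation}\label{decay}
m(K)\le C_jK^{-2j}\qquad\hbox{for }\ K\ge(3B)^jK_0 .
\end{equation}

{\it Step 3. Conclusion.}
Let $r:=p+1$, which is admissible.
If $N(s)\le K$ and $K\ge1$, then $\|u(s)\|_r\le C_2K$ with a constant $C_2\ge1$.
This is clear in cases (S) and (F), and follows from Sobolev's inequality in case (C).
Since $\tau_r(C_2K)=cK^{-\gamma}$, estimate \eqref{decay} with $2j>\gamma$ allows us to fix
$K=K(c_0,c_1)\ge K_0$ such that
$$m(K)\le\tau_r(C_2K).$$
Given $t\in J$, take $s$ from \eqref{last}. Then $t-s\le\tau_r(C_2K)$,
so Lemma~\ref{lem-loc} with initial time $s$ gives $\|u(t)\|_r\le M$, where $M=M(c_0,c_1)\ge1$.
Finally, let $h:=\min(t_0,\tau_r(M))$ and $t\in[2t_0,T)$.
The same lemma with initial time $t-h\in J$ gives $\|u(t)\|_\infty\le CMh^{-d/r}$, which bounds $\|u(t)\|_X$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmS} and~\ref{thmCF}}

It remains to see what happens once the energy is negative. Put $z(t):=-E(u(t))$.

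\begin{lemma}\label{lem-neg}
We have $z'\ge cz$ a.e. Except in case {\rm(S)} with $p<3$, we also have
\begin{equation}\label{Elow}
z(t)\le C(T_{max}-t)^{-\frac{\ell+2}{\ell-2}}\qquad\hbox{for }\ 0<t<T_{max},
\end{equation}
where the right-hand side is zero if $T_{max}=\infty$.
\end{lemma}

\begin{proof}
By \eqref{diss} and \eqref{B}, $z+cN(u)\le Cz'$. This proves the first assertion.
For the second, suppose that $z(t)>0$. At later times $z>0$, and hence $N(u)\le Cz'$.
Moreover $\|u\|_2^\ell\le CG(u)$ by H\"older's inequality;
in case (C) we use $p\ge2$ and $H_p(u)\ge(\operatorname{diam}\Omega)^{2-n}\|u\|_p^{2p}$.
Since $I=0$ or $\ell\ge4$, the right-hand side of \eqref{neh} is nonnegative for $\mu=\min(\ell,4)$. Therefore
$$2z\le\langle u_t,u\rangle\le\|u\|_2\|u_t\|_2\le C(z')^{\frac1\ell+\frac12}.$$
Thus $z'\ge cz^{1+\eta}$ with $\eta=\frac{\ell-2}{\ell+2}>0$.
Integration over $(t,T_{max})$ gives $c\eta\,(T_{max}-t)\le z(t)^{-\eta}$.
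\end{proof}

Two conclusions follow at once.
\begin{itemize}
\item[(a)] If $T_{max}<\infty$, then $\|u(t)\|_X\to\infty$ and $E(u(t))\to-\infty$ as $t\to T_{max}$.
The first limit is part of Lemma~\ref{lem-loc}.
The second follows from the first, Proposition~\ref{prop} and the monotonicity of the energy.
\item[(b)] Estimate \eqref{AE} holds whenever \eqref{Elow} does.
Indeed, apply Proposition~\ref{prop} with $T=T_{max}-\delta$ and $c_1=C\delta^{-1/\eta}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thmS}]
Assertion (i) follows from (a) and Proposition~\ref{prop} with $c_1=0$.
Now suppose that the energy is negative at some time.
If $T_{max}<\infty$, the two limits in (ii) are given by (a).
If $T_{max}=\infty$, then $z'\ge cz$ gives $E(u(t))\to-\infty$.
If in addition $\|u(t_k)\|_X\le M$ along a sequence $t_k\to\infty$,
then $E(u(t_k+\tau_q(M)))$ is bounded by \eqref{smooth}, a contradiction.
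Hence $\|u(t)\|_X\to\infty$.
For $p\ge3$, \eqref{Elow} forces $T_{max}<\infty$, and (b) gives \eqref{AE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCF}]
Estimate \eqref{AE} is (b), its version with $\delta=0$ is Proposition~\ref{prop}, and (i) is (a).

(ii) Let $u_{0,k}\to u_0$ in $X$, with corresponding solutions $u_k$, and let $0<t<T_{max}(u_0)$.
Finitely many applications of \eqref{loc} show that $T_{max}(u_{0,k})>t$ for large $k$, and that
\begin{equation}\label{cont}
u_k(t)\to u(t)\quad\hbox{in }L_\infty .
\end{equation}
Thus $T_{max}$ is lower semicontinuous.
Suppose that $T_{max}(u_{0,k})>T_{max}(u_0)+\delta$ for some $\delta>0$ and infinitely many $k$.
Then $T_{max}(u_0)<\infty$, while \eqref{AE} and \eqref{cont} bound $u$ in $X$ on $[0,T_{max}(u_0))$.
This contradicts (a).

(iii) The set ${\mathcal G}$ is closed by (ii). Let $u_0\in\partial{\mathcal G}$.
By \eqref{AE} and \eqref{smooth}, $\{u(t):t\ge1\}$ is bounded in $V\cap L_\infty$,
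hence relatively compact in $L_{p+1}$.
The second estimate in \eqref{loc}, with $r=p+1$, then shows that $\{u(t):t\ge2\}$ is relatively compact in $L_\infty$.
So $\omega(u_0)\ne\emptyset$, and each $w\in\omega(u_0)$ is an $L_\infty$-limit of $u(t_k)$ for some $t_k\to\infty$.
Since $E(u(t))\ge0$ by \eqref{Elow}, for each $h>0$ we have
$$\|u(t_k+h)-u(t_k)\|_2^2\le h\int_{t_k}^\infty\|u_t\|_2^2\,dt\to0 .$$
By continuous dependence, the solution starting at $w$ is constant in time.

It remains to exclude $w=0$.
By \eqref{sg} and exponential decay in $L_2$, we have $\|e^{-t\cA}f\|_\infty\le Ce^{-ct}\|f\|_\infty$.
On the ball of radius $R$ in $L_\infty$, the map $\cF$ has Lipschitz constant at most $CR^{\ell-2}$.
So for data that are small in $L_\infty$, equation \eqref{duh} can be solved by contraction
in a small ball of $L_\infty(\Omega\times(0,\infty))$.
Thus ${\mathcal G}$ contains an open $L_\infty$-ball around zero.
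If $w=0$, then some $u(t_k)$ lies in this ball.
By \eqref{cont}, $u_0$ is then an interior point of ${\mathcal G}$, a contradiction.
\end{proof}

\end{document}
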